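\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}

\title{A Short Proof of Contractivity for Andersen Dynamics on a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou-Rabee and Eberle proved that Andersen dynamics for weakly interacting particles on a torus contracts in a Wasserstein sense at a dimension-free rate, without convexity of the potential. Their distance function is discontinuous along the Hamiltonian flow, and much of their proof deals with its jumps. We stop the distance of each particle when it first reaches the truncation level. The stopped distance is locally Lipschitz, dominates the truncated distance, and satisfies a single differential inequality. This gives a short, elementary proof of their theorem, for the same coupling and distance function and with slightly better constants.
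\end{abstract}

\section{Introduction}

Andersen dynamics \cite{An1980} models particles in contact with a heat bath. The particles move according to Hamilton's equations, and at random collision times one of them receives a fresh Gaussian velocity. The process serves as a thermostat in molecular simulation, and for a single particle it is randomized Hamiltonian Monte Carlo \cite{BoSa2017}. In both roles one wants to know how fast it forgets its initial state when the dimension is large.

E and Li \cite{ELi2008} proved ergodicity on a torus through a Doeblin condition. Bou-Rabee and Eberle \cite{BoEb2022} obtained a contraction rate that depends on the number of particles only through the collision rate per particle, provided the interactions are weak. This is their main contraction result, \cite[Theorem 3.8]{BoEb2022}. (Numbering and comparisons refer to the arXiv version of September 2020. That paper also has a separate, short argument for strongly convex potentials on Euclidean space, which we do not discuss.) Their construction draws on the concave distance functions of \cite{Eb2016}, the couplings for Langevin dynamics and Hamiltonian Monte Carlo of \cite{EbGuZi2019,BoEbZi2020}, and the particlewise approach of \cite{Eb2016,BoSc2023}. Bao and Wang \cite{BaWa2022} later used related couplings for damped dynamics on Euclidean space with state-dependent collision rates.

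The main obstacle on the torus is that the distance $r_i$ between the two copies of particle $i$ can jump when their positions are antipodal. Such times may even accumulate. The proof in \cite{BoEb2022} follows $r_i$ through these jumps. It establishes right continuity and semicontinuity of $r_i$ along the flow, and integrates a one-sided derivative by a continuation argument with five cases. It bounds the generator separately on three regions. It then reaches the supermartingale property through a product rule proved with Riemann sums and a short-time expansion.

Here we avoid the jumps altogether. The theorem involves $r_i$ only through $r_i\wedge\R$, for a fixed level $\R$. Starting from any state, we follow $r_i$ along the Hamiltonian flow until it first reaches $\R$, and from then on we replace it by $\R$. The two copies cannot enter antipodal positions before that time, so the stopped distance is locally Lipschitz. It is exact at time zero and an upper bound afterwards, which is all that is needed to condition on the first collision. Moreover, the same two estimates, one for the flow and one for a collision, hold before and after stopping, and their sum is the required drift bound. No generator or martingale problem is used.

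The coupling, the distance function and the parameters below are those of \cite{BoEb2022}. So are the splitting of a collision into two outcomes, the computation of the derivative of $r_i^2$, and the inequality \eqref{P2}, which serves there to exclude degenerate boundary points. Iterating over the first jump is a standard device for piecewise deterministic processes \cite{Da1993}. What is new is the stopping argument and the resulting form of the estimates. All the estimates we need are proved below.

\section{Andersen dynamics and the coupling}

\subsection{Andersen dynamics on a torus}

Let $\T_\ell=\RR/\ell\mathbb Z$, and fix $m\ge1$, $\beta,\lambda>0$ and $U\in C^2(\T_\ell^m)$. As in \cite[Theorem 3.8]{BoEb2022}, each of the $m$ particles has one degree of freedom. Let $(N_t)$ be a Poisson process of rate $\lambda$ with jump times $T_1<T_2<\cdots$. For $k\ge1$, let $I_k$ be uniform on $\{1,\dots,m\}$, let $\xi_k\sim\mathcal N(0,\beta^{-1})$, and let $\mathcal U_k$ be uniform on $(0,1)$. All of these are independent.

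The \emph{Andersen process} on $\T_\ell^m\times\RR^m$ solves
\begin{equation}\label{ham}
\dot x=v,\qquad \dot v=-\nabla U(x)
\end{equation}
between the times $T_k$. At time $T_k$ the velocity of particle $I_k$ is replaced by $\xi_k$. We write $(p_t)$ for its transition semigroup and $\omega=\lambda/m$ for the collision rate per particle.

\subsection{The coupling}

For a pair of states $y=((x,v),(\tilde x,\tilde v))$, put $w_i=v_i-\tilde v_i$, and let $\zeta_i=\zeta_i(y)$ be the representative of $x_i-\tilde x_i$ in $[-\ell/2,\ell/2]$. If $x_i$ and $\tilde x_i$ are antipodal, take $\zeta_i=\ell/2$ when $w_i<0$ and $\zeta_i=-\ell/2$ when $w_i\ge0$. Let $\varphi$ be the density of $\mathcal N(0,\beta^{-1})$, and set
\[
\Phi(\xi,b,u)=\begin{cases}
\xi+b&\text{if }u<\varphi(\xi+b)/\varphi(\xi)\quad\text{(shift)},\\
-\xi&\text{otherwise}\quad\text{(reflection)}.
\end{cases}
\]

\begin{definition}\label{def:coupling}
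Let $\gamma>0$. The \emph{coupling process} $Y_t=((X_t,V_t),(\tilde X_t,\tilde V_t))$ evolves as follows. Between the times $T_k$, both components solve \eqref{ham}. At time $T_k$, with $i=I_k$, the two velocities of particle $i$ are replaced by $\xi_k$ and $\Phi(\xi_k,\gamma\zeta_i(Y_{T_k-}),\mathcal U_k)$, respectively.
\end{definition}

In \cite{BoEb2022} the state also records a lift of $X_t-\tilde X_t$ to $\RR^m$. We omit it, since it affects neither the motion of the pair nor the distance function.

\begin{lemma}\label{lem:gauss}
For every $b\in\RR$, the variable $\Phi(\xi_1,b,\mathcal U_1)$ has law $\mathcal N(0,\beta^{-1})$, and the probability of a reflection is at most $\frac25\beta^{1/2}|b|$.
\end{lemma}

This standard fact is proved in Section~\ref{sec:coll}. It shows that the new velocities of the second component are i.i.d.\ Gaussian and independent of $(T_k,I_k)_{k\ge1}$. Hence both components of the Markov process $Y$ are Andersen processes.

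We write $Q_i(y,\cdot)$ for the law of the state just after a collision of particle $i$ in state $y$, and $Q=\frac1m\sum_iQ_i$.

\section{Main result}

Let
\[
L=\max_i\sup_x|\partial_i^2U(x)|,\qquad J=\max_{i\ne k}\sup_x|\partial_i\partial_kU(x)|,
\]
with $J=0$ if $m=1$. The mean value theorem along the segment from $\tilde x$ to $\tilde x+\zeta=x$ gives
\begin{equation}\label{force}
|\partial_iU(x)-\partial_iU(\tilde x)|\le L|\zeta_i|+J\sum_{k\ne i}|\zeta_k|.
\end{equation}
The parameters of the coupling and of the distance are
\[
a=\beta^{1/2}\omega,\qquad \R=\frac\ell2+\frac1a,\qquad \gamma=\frac1{\beta^{1/2}\R},\qquad \alpha=\sqrt{1+\beta L\R^2}.
\]
Define a norm on $\RR^2$ and a concave function on $[0,\infty)$ by
\[
\|(z,w)\|=\sqrt{z^2+\alpha^{-2}(z+w/\gamma)^2},\qquad f(r)=\frac{1-e^{-a(r\wedge\R)}}{a}.
\]
The distances for particle $i$ and for the whole system are
\[
r_i(y)=\|(\zeta_i,w_i)\|,\qquad \rho(y)=\sum_{i=1}^mf(r_i(y)).
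\]
For probability measures $\mu,\nu$ on $\T_\ell^m\times\RR^m$, let $\W_\rho(\mu,\nu)$ be the infimum of $\int\rho\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$.

\begin{theorem}\label{thm}
Put $\kappa=\beta^{1/2}\frac\lambda m\frac\ell2$, and suppose that
\begin{align}
\kappa&\ge4+11\beta L(\ell/2)^2,\label{H1}\\
(m-1)J&\le\frac{1}{75\beta\ell^2}\max\big(\sqrt{\beta L\ell^2},1\big)\,e^{-\kappa}.\label{H2}
\end{align}
Let $c=\frac1{50}\frac\lambda m e^{-\kappa}$. Then $e^{ct}\rho(Y_t)$ is a nonnegative supermartingale for every initial state. Moreover, for all probability measures $\mu,\nu$ on $\T_\ell^m\times\RR^m$ and all $t\ge0$,
\begin{equation}\label{wass}
\W_\rho(\mu p_t,\nu p_t)\le e^{-ct}\,\W_\rho(\mu,\nu).
\end{equation}
\end{theorem}

Theorem 3.8 of \cite{BoEb2022} is this statement with $25/6$ in place of $4$ in \eqref{H1}, and $1/90$ in place of $1/50$ in the rate. Since $\rho\ge0$, both conclusions persist when $c$ is decreased, so Theorem~\ref{thm} contains it.

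\section{Proofs}

\subsection{Bounds for the parameters}

By definition, $a\R=1+\kappa$, $\omega=\gamma a\R$ and $L=\gamma^2(\alpha^2-1)$. We use the hypotheses only through the following three consequences:
\begin{align}
(4\alpha^2-1)\gamma&\le\tfrac35\omega,\label{P1}\\
\R^2&\le(1+\alpha^{-2})(\ell/2)^2,\label{P2}\\
(m-1)J/(\gamma\alpha)&\le\tfrac1{25}\gamma e^{-a\R}.\label{P3}
\end{align}
To check them, note that $\kappa\ge4$ gives $\R=(1+1/\kappa)\ell/2\le5\ell/8$. Hence $7\R^2\le11(\ell/2)^2$, and \eqref{H1} yields $\kappa\ge7\alpha^2-3$. As $\alpha\ge1$, it follows that
\[
\tfrac35a\R\ge\tfrac35(7\alpha^2-2)\ge4\alpha^2-1,\qquad (1+1/\kappa)^2\le1+3/\kappa\le1+\alpha^{-2}.
\]
These are \eqref{P1} and \eqref{P2}. Finally, $\R\le\ell$ gives $\gamma^2\alpha=\alpha/(\beta\R^2)\ge\max(\sqrt{\beta L\ell^2},1)/(\beta\ell^2)$. So \eqref{H2} yields $(m-1)J\le\gamma^2\alpha e^{1-a\R}/75$, which implies \eqref{P3}.

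\subsection{Bounds for collisions}\label{sec:coll}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
As $\varphi$ is even, shifts contribute $\varphi(v)\wedge\varphi(v-b)$ to the density of $\Phi$ at $v$, and reflections contribute $(\varphi(v)-\varphi(v-b))^+$. The sum is $\varphi(v)$. The second term has integral $\int_{-|b|/2}^{|b|/2}\varphi\le|b|\sqrt{\beta/(2\pi)}\le\frac25\beta^{1/2}|b|$.
\end{proof}

The next lemma compares the value of $f(r_i)$ after a collision with $f(s)$ for a free level $s$. We will take $s$ to be the stopped distance.

\begin{lemma}\label{lem:coll}
Let $y$ be any state, $d=|\zeta_i(y)|$ and $s\in[d,\R]$. Then
\[
\omega\big(Q_i(f\circ r_i)(y)-f(s)\big)\le e^{-as}\Big(\tfrac25\gamma s-\tfrac35\omega(s-d)\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauss}, a reflection has probability $\varepsilon\le\frac25 d/\R\le\frac25s/\R\le\frac25$. After a shift, $w_i=-\gamma\zeta_i$. Our sign convention then leaves $\zeta_i$ unchanged even in the antipodal case, so $r_i=d$. After a reflection we use $f\le f(\R)$. Since $f(s)-f(d)\ge e^{-as}(s-d)$ and $f(\R)-f(s)\le e^{-as}/a$,
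\begin{align*}
Q_i(f\circ r_i)(y)-f(s)&\le(1-\varepsilon)\big(f(d)-f(s)\big)+\varepsilon\big(f(\R)-f(s)\big)\\
&\le e^{-as}\Big(-\frac35(s-d)+\frac{2s}{5a\R}\Big).
\end{align*}
Multiply by $\omega=\gamma a\R$.
\end{proof}

\subsection{Bounds for the stopped distance along the flow}

Fix a state $y$, and let $y_t$ be the deterministic path from $y$ along which both components solve \eqref{ham}. Write $w_i(t)$ for the velocity difference along this path, and put
\[
d_i(t)=|\zeta_i(y_t)|,\qquad z_i(t)=\zeta_i(y)+\int_0^tw_i(u)\,du.
\]
Thus $z_i(t)$ is a real representative of $x_i(t)-\tilde x_i(t)$, and $(z_i,w_i)$ is a $C^1$ curve in $\RR^2$. Let $\tau_i=\inf\{t\ge0:\|(z_i(t),w_i(t))\|\ge\R\}\in[0,\infty]$. The \emph{stopped distance} is
\[
s_i(t)=\begin{cases}\|(z_i(t),w_i(t))\|&\text{if }t<\tau_i,\\ \R&\text{if }t\ge\tau_i.\end{cases}
\]
It is locally Lipschitz, and $s_i(0)=r_i(y)\wedge\R$.

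\begin{lemma}\label{lem:stop}
For $t<\tau_i$ we have $z_i(t)=\zeta_i(y_t)$. Consequently, for all $t\ge0$,
\[
d_i(t)\le r_i(y_t)\wedge\R\le s_i(t)\le\R .
\]
\end{lemma}

\begin{proof}
It suffices to show that $|z_i|<\ell/2$ on $(0,\tau_i)$. Suppose that $|z_i(t)|\ge\ell/2$ for some $t\in(0,\tau_i)$. Since $|z_i(0)|\le\ell/2$, the maximum of $z_i^2$ over $[0,t]$ is attained at some $u\in(0,t]$. The derivative of $z_i^2$ at $u$ is nonnegative, so $z_i(u)w_i(u)\ge0$. Therefore
\[
|z_i(u)+w_i(u)/\gamma|\ge|z_i(u)|\ge\ell/2 .
\]
By \eqref{P2}, $\|(z_i(u),w_i(u))\|\ge\R$, which contradicts $u<\tau_i$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $e_i=\frac{J}{\gamma\alpha}\sum_{k\ne i}d_k$. For almost every $t$,
\[
\dot s_i\le-\tfrac12\gamma s_i+\tfrac35\omega(s_i-d_i)+e_i .
\]
\end{lemma}

\begin{proof}
Let $t\notin\{0,\tau_i\}$ be a point where $s_i$ is differentiable, and drop the index $i$. If $s(t)\in\{0,\R\}$, then $s$ has an extremum at $t$, so $\dot s=0$. The right-hand side is then nonnegative: for $s=0$ it equals $e_i$, and for $s=\R$ we have $\omega(s-d)\ge\omega/a=\gamma\R$.

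Otherwise $t<\tau_i$, and $|z|=d$ by Lemma~\ref{lem:stop}. Put $q=z+w/\gamma$ and $\eta=|q|/\alpha$, so that $s^2=d^2+\eta^2$. By \eqref{ham} and \eqref{force},
\[
\dot z=\gamma(q-z),\qquad \dot q=\gamma(q-z)+\dot w/\gamma,\qquad |\dot w|\le\gamma^2(\alpha^2-1)d+\gamma\alpha e_i .
\]
Hence
\begin{align*}
s\dot s=z\dot z+\alpha^{-2}q\dot q
&\le\gamma\big(-d^2+\eta^2+2(\alpha-\alpha^{-1})d\eta\big)+\eta e_i\\
&\le-\tfrac12\gamma s^2+\tfrac12\gamma(4\alpha^2-1)\eta^2+\eta e_i ,
\end{align*}
where the second line uses $2(\alpha-\alpha^{-1})d\eta\le\frac12d^2+2(\alpha^2-1)\eta^2$. Now insert $\eta^2=s^2-d^2\le2s(s-d)$ and $\eta\le s$, divide by $s$, and apply \eqref{P1}.
\end{proof}

\subsection{Proof of the contraction theorem}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix $y$ and put $F(t)=\sum_if(s_i(t))$. This function is locally Lipschitz and $F(0)=\rho(y)$. By Lemma~\ref{lem:stop}, $f(r_i(y_t))\le f(s_i(t))$, so $\rho(y_t)\le F(t)$. A collision of particle $i$ leaves $r_k$ unchanged for $k\ne i$, so also
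\[
\lambda\big(Q\rho(y_t)-F(t)\big)\le\sum_i\omega\big(Q_i(f\circ r_i)(y_t)-f(s_i(t))\big).
\]
Apply Lemma~\ref{lem:coll} with $s=s_i(t)$, and apply Lemma~\ref{lem:flow} to $\dot F=\sum_ie^{-as_i}\dot s_i$. The terms containing $s_i-d_i$ cancel. Using $e^{-as_i}\le1$, $d_i\le s_i\le\R$ and \eqref{P3}, we obtain for almost every $t$
\[
\dot F+\lambda\big(Q\rho(y_t)-F\big)
\le\sum_i\Big(-\frac\gamma{10}s_ie^{-as_i}+\frac{(m-1)J}{\gamma\alpha}\,s_i\Big)
\le-\frac{3\gamma}{50}\sum_is_ie^{-as_i}.
\]
The function $u/(e^u-1)$ is decreasing, so for $0<s\le\R$,
\[
\frac{\gamma se^{-as}}{f(s)}=\frac{\gamma as}{e^{as}-1}\ge\gamma a\R e^{-a\R}=\omega e^{-1-\kappa}\ge\frac{50}3\,c .
\]
Thus $\lambda Q\rho(y_t)\le(\lambda-c)F-\dot F$ almost everywhere. Multiplying by $e^{(c-\lambda)t}$, integrating, and using $\rho(y_t)\le F(t)$ and $F(0)=\rho(y)$, we get
\begin{equation}\label{key}
e^{(c-\lambda)t}\rho(y_t)+\int_0^t\lambda e^{(c-\lambda)u}\,Q\rho(y_u)\,du\le\rho(y)\qquad\text{for all $y$ and all $t\ge0$.}
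\end{equation}

Now let $g_{n,t}(y)=\E_y[e^{ct}\rho(Y_t);\,N_t<n]$, so that $g_{0,t}=0$. Conditioning on the first collision gives
\[
g_{n+1,t}(y)=e^{(c-\lambda)t}\rho(y_t)+\int_0^t\lambda e^{(c-\lambda)u}\,Qg_{n,t-u}(y_u)\,du .
\]
By \eqref{key} and induction on $n$, we have $g_{n,t}\le\rho$ for all $n$ and $t$. Letting $n\to\infty$,
\begin{equation}\label{mean}
\E_y[e^{ct}\rho(Y_t)]\le\rho(y).
\end{equation}
Since $\rho$ is bounded, \eqref{mean} and the Markov property show that $e^{ct}\rho(Y_t)$ is a supermartingale.

Finally, start $Y$ from any coupling $\pi$ of $\mu$ and $\nu$. The law of $Y_t$ is then a coupling of $\mu p_t$ and $\nu p_t$, so \eqref{mean} gives $\W_\rho(\mu p_t,\nu p_t)\le e^{-ct}\int\rho\,d\pi$. Taking the infimum over $\pi$ proves \eqref{wass}.
\end{proof}

\end{document}
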